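\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{The integral cohomology of the Hilbert scheme
of at most five points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\Hilb{\mathrm{Hilb}}
\def\Gr{\operatorname{Gr}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{tr}}
\def\Sq{\operatorname{Sq}}
\def\add{\operatorname{add}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
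\maketitle

Let $X$ be a complex manifold, and let $X^{[a]}$ be its Hilbert scheme
(or Douady space) of $a$ points. Totaro proved that torsion-freeness
of integral cohomology passes from $X$ to $X^{[2]}$
\cite[Theorem 2.2]{Totaro2}. In this paper, we find all the numbers $a$
for which it passes from $X$ to $X^{[a]}$. It does so for $a\leq 5$,
in every dimension, and we compute the cohomology groups in that range.
It fails for every $a\geq 6$, in every dimension at least 4.

The answer is not governed by smoothness. In dimension at least 3,
the spaces $X^{[4]}$ and $X^{[5]}$ are singular. So Poincar\'e duality
is not available, and one might expect torsion, as on the
symmetric square of $X$.

For projective surfaces, torsion-freeness is known for all $a$,
by Markman in the Poisson case \cite{Markman} and by Totaro in general
\cite{Totarosurface}. The latter paper asks about the case $a=3$
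in higher dimensions, which is included in our theorem.
G\"ottsche's formula for the Betti numbers in dimension 2 \cite{Gottsche}
was extended to algebraic varieties of any dimension by Cheah, as a formula
for virtual Hodge polynomials \cite{Cheah}. Our formula has the same shape,
but it gives the actual Betti numbers. For affine space, see
\cite{HJNTY,GMMR}; Singh has announced a calculation of the integral
homology of the punctual Hilbert scheme of five points \cite{Singh}.

The proof compares Betti numbers over $\F_p$ and over $\Q$.
The homology groups of the Hilbert schemes of a ball form a commutative ring,
under disjoint union. If that ring were polynomial, a handle
decomposition of $X$ would give a sharp upper bound for the $\F_p$-Betti
numbers of $X^{[a]}$, provided that certain $p$th powers are nonzero.
In fact the ring has relations, starting at four points. We get rid of them
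by passing to a subring, and we compute the effect of that change
separately. For $p=2$, the nonvanishing of squares depends on the geometry
of the stack of quartic algebras.

Several of the tools are borrowed. Induction on handles was applied
to configuration spaces by B\"odigheimer, Cohen, and Taylor \cite{BCT}.
The alternation of polynomial and exterior algebras in iterated bar
constructions is familiar from Ravenel and Wilson \cite{RW}. The
correspondences in section \ref{rational} are modeled on Nakajima's
\cite{Nakajima}. The operation $\Sq^7$, which detects the torsion for six
points, was suggested by the link between finite flat schemes and connective
$K$-theory \cite{HJNTY}, together with Stong's calculation for the
connective covers of $BU$ \cite{Stong}.

\section{Main results}

Throughout, $X$ is a complex manifold of dimension $n\geq 1$ whose integral
homology is finitely generated. It need not be compact or algebraic.
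Let $P_a$ be the space of subschemes of degree $a$ in $\C^n$ supported
at the origin. For $a\leq 5$, its Betti numbers are given by the
stratification in Lemma \ref{strata}. Define integers $v_{w,i}$,
for $1\leq w\leq 5$, by
$$\sum_{a,i}b_{2i}(P_a)z^{2i}t^a\equiv
\prod_{w,i}(1-z^{2i}t^w)^{-v_{w,i}}\pmod{t^6}.$$

\begin{theorem}
\label{main}
Let $1\leq a\leq 5$, and let $p$ be a prime number. Then $H^*(X^{[a]},\Z)$
has $p$-torsion if and only if $H^*(X,\Z)$ has $p$-torsion.
The Betti numbers are given by
$$\sum_{a,i}b_i(X^{[a]})z^it^a\equiv \prod_{w,i,j}
\big(1-(-1)^jz^{2i+j}t^w\big)^{(-1)^{j+1}b_j(X)v_{w,i}}\pmod{t^6}.$$
\end{theorem}

\begin{theorem}
\label{six}
Let $a\geq 6$. If $X$ is a compact complex torus of dimension at least $4$,
then $H^{14}(X^{[a]},\Z)$ has an element of order $2$.
If $X=(\C\P^1)^n$ with $n\geq 8$,
then $H^{15}(X^{[a]},\Z)$ has an element of order $2$.
\end{theorem}

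\begin{corollary}
Let $n\geq 4$. The Hilbert scheme $X^{[a]}$ has torsion-free cohomology
for every $X$ of dimension $n$ with torsion-free cohomology
if and only if $a\leq 5$. The same holds if we only allow
smooth projective varieties $X$.
\end{corollary}

We do not decide what happens for $n=3$ and $a\geq 6$.

\begin{example}
For $n=3$ and $w=1,2,3,4$, the polynomials $\sum_i v_{w,i}q^i$ are
$$1,\qquad q+q^2,\qquad q^2+q^3+q^4,\qquad -q^2+q^3+q^4+2q^5+q^6.$$
The negative coefficient comes from the first of the relations mentioned
in the introduction.
\end{example}

We fix some notation. By the K\"unneth formula, we may and do assume
that $X$ is connected. Homology and cohomology have coefficients in a field
$k=\Q$ or $\F_p$, unless stated otherwise, and $\dim$ of a graded vector
space means its total dimension. We write $H^*_Z(Y)$ for cohomology with
supports in $Z$. Let $\rho\colon X^{[a]}\to S^aX$ be the Hilbert-Chow map,
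which is proper. Let $\Delta_a\subset X^{[a]}$ be the locus of subschemes
supported at one point, a $P_a$-bundle over $X$. We write $c_i$ for the Chern
classes of the tautological bundle $O^{[a]}$, whose fiber at $Z$ is $H^0(O_Z)$.

A class $u$ in $H^i(X)$, with any coefficients, is a map from $X$ to an
Eilenberg-MacLane space, which we take to be a topological abelian group.
Adding up values gives a class $\tr(u)$ in $H^i(S^aX)$, additive in $u$.
We use the same name for its pullback to $X^{[a]}$.

Finally, put $v_w=\sum_i v_{w,i}$ and $\beta=\dim H^*(X,k)$, and define
$$F(t)=\frac{(1+t)^{\dim H^{\rm odd}(X,k)}}{(1-t)^{\dim H^{\rm ev}(X,k)}}
=\sum_m s_mt^m,\qquad \prod_{w=1}^5F(t^w)^{v_w}=\sum_a e_at^a.$$
The number $e_a$ is the expected dimension of $H^*(X^{[a]},k)$.
We have $v_1=1$ and $v_2=n-1$. Writing $\sigma$ for the coefficient
of $t^2$ in $F(t)^{v_2}$, we have $e_1=s_1=\beta$ and
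\begin{equation}
\label{expected}
\begin{aligned}
e_2&=s_2+v_2\beta,\\
e_3&=s_3+v_2\beta^2+v_3\beta,\\
e_4&=s_4+v_2\beta s_2+\sigma+v_3\beta^2+v_4\beta,\\
e_5&=s_5+v_2\beta s_3+\sigma\beta+v_3\beta s_2+(v_2v_3+v_4)\beta^2+v_5\beta.
\end{aligned}
\end{equation}

\section{The Hilbert scheme of affine space}

Write $\Hilb_a=(\C^n)^{[a]}$. For a ball $D$ centered at the origin,
the inclusions $P_a\subset D^{[a]}\subset\Hilb_a$ are homology
equivalences, by scaling and the properness of $\rho$.

\begin{lemma}
\label{strata}
For $a\leq 5$, the group $H_*(P_a,\Z)$ is free and spanned by algebraic
cycles. For $a=6$ and $n=4$, we have $\dim H_6(P_6,\F_2)\leq 3$.
\end{lemma}

\begin{proof}
Stratify $P_a$ by the Hilbert function $h=(1,r,h_2,\ldots)$, where
$h_i=\dim \mathfrak{m}^i/\mathfrak{m}^{i+1}$, and call the strata $P_h(n)$.
Taking tangent spaces makes $P_h(n)$ a homogeneous bundle over $\Gr(r,n)$.
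A subscheme with tangent space $\C^r$ is the graph of $n-r$ elements
of $\mathfrak{m}^2$ on a subscheme of $\C^r$. So the fiber is a vector bundle
of rank $(n-r)(a-1-r)$ over $P_h(r)$.

If $r\leq 1$, then $P_h(r)$ is a point. If $h=(1,r,h_2)$ with $h_2\geq 0$,
it is the Grassmannian of $h_2$-dimensional quotients of $\Sym^2\C^r$.
If $h=(1,r,1,1)$, it is a homogeneous bundle over $\C\P^{r-1}$ whose fiber
is an affine space of dimension $\binom{r+1}{2}-1$. Indeed, in suitable linear
coordinates, the ideal is generated by all monomials of degree at least 3
except $z_1^3$, and by elements $\mu-\alpha_{\mu}z_1^3$, where $\mu$ runs
over the quadratic monomials other than $z_1^2$ and $\alpha_{\mu}\in\C$
is arbitrary. These cases cover all strata for $a\leq 5$, which proves
the first statement.

For $a=6$ and $n=4$, the strata with $r\leq 2$ or $h=(1,3,1,1)$ have
no Borel-Moore homology in degree 6, because they are fibered in affine
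spaces of dimension greater than 3. The strata $(1,3,2)$ and $(1,4,1)$
are paved by affine cells, and they have two cells and one cell
of complex dimension 3, respectively.
\end{proof}

\begin{lemma}
\label{chern}
For $a\leq 4$, the ring $H^*(\Hilb_a,\Z)$ is generated by the classes $c_i$.
\end{lemma}

\begin{proof}
This is trivial for $n=1$ or $a=1$. For $n=2$ and any $a$, it is a theorem
of Ellingsrud and Str\o mme \cite{ES}. So let $n\geq 3$ and $a\geq 2$.
Let $\Pi\subset \Hilb_a$ be the closed set of subschemes that lie in an affine
plane. The Hilbert scheme is smooth along $\Pi$. The complement of $\Pi$ is
empty for $a\leq 3$. For $a=4$, scaling retracts it onto $\Gr(3,n)$, whose
cohomology is generated by the $c_i$. Since $\Hilb_a$ has no odd cohomology,
it remains to consider classes of even degree that come from
$H^*_{\Pi}(\Hilb_a)$, the Borel-Moore homology of $\Pi$.

Let $\widetilde{\Pi}$ be the relative Hilbert scheme of the family of all
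affine planes. The map $\widetilde{\Pi}\to\Pi$ is an isomorphism away from
the locus of collinear subschemes, and a $\C\P^{n-2}$-bundle over that locus.
The collinear locus is fibered in affine spaces over $\C\P^{n-1}$. So its
preimage has no odd Borel-Moore homology, and the localization sequences
show that $H_{2i}^{BM}\widetilde{\Pi}\to H_{2i}^{BM}\Pi$ is surjective.

Let $K$ be the bundle on $\Gr(2,n)$ of linear forms that vanish on the plane.
Then $\widetilde{\Pi}\subset \Hilb_a\times\Gr(2,n)$ is the zero scheme
of the natural map $K\to O^{[a]}/O$. It is smooth, of the expected codimension
$(a-1)(n-2)$. By the case $n=2$ and the Leray-Hirsch theorem,
$H^*\widetilde{\Pi}$ is generated by the $c_i$ and $H^*\Gr(2,n)$. To push such
a class forward to $\Hilb_a$, we multiply by the Euler class of
$K^*\otimes (O^{[a]}/O)$ and integrate over $\Gr(2,n)$. The result is a
polynomial in the $c_i$.
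\end{proof}

Let $R_a=H_*(\Hilb_a,k)$. Taking unions of subschemes in disjoint balls makes
$R=\bigoplus_a R_a$ a graded-commutative ring. We call $a$ the {\it weight},
and we write $b\in R_1$ for the class of a point. In weights at most 5,
$R$ is concentrated in even degrees, and its dimension
does not depend on $k$.

\begin{corollary}
\label{injective}
The maps $b\colon R_a\to R_{a+1}$ for $a\leq 4$ and
$\Sym^2R_2\to R_4$ are injective.
\end{corollary}

\begin{proof}
The bundles $O^{[a]}$ give a ring homomorphism
$$R\to\bigoplus_a H_*BU(a)=k[\xi_0,\xi_1,\ldots],$$
where $\xi_i$ generates $H_{2i}BU(1)$. It is injective in weights at most 4
by Lemma \ref{chern}. It takes $b$ to $\xi_0$, and $R_2=H_*\C\P^{n-1}$
to the span of the algebraically independent elements $\xi_0\xi_i$
for $0\leq i<n$.
\end{proof}

\section{Algebras of dimension at most four}

Let $\cM_a$ be the stack of commutative $\C$-algebras of dimension $a$.
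The map $\Hilb_a\to\cM_a$ is smooth, because $\Hilb_a$ is open in the
vector bundle of $n$-tuples of elements of the algebra. Write an algebra
as $\C\oplus W$, with $W$ the elements of trace zero. Then $\cM_a$ is the
quotient by $GL(W)$ of the variety of possible multiplication tables.
We use the following descriptions of that variety.

For $a=2$, it is the line $W^{\otimes -2}$. For $a=3$, it is the space
$\Sym^3W^*\otimes\det W$ of binary cubic forms, and the local algebras
correspond to cubes of linear forms \cite[section 2]{Wood}. For $a=4$,
it is the affine cone over $\Gr(2,\Sym^2W^*)$ in
$\Lambda^2(\Sym^2W^*)\otimes\det W$, by Katz \cite{Katz};
see also \cite{Bhargava} and \cite[section 2.1]{HMS}.

It follows that the locus of local algebras has class $-2c_1$ in $CH^1\cM_2$,
and class $3c_2$ in $CH^*\cM_3=\Z[c_1,c_2]$. To check the second formula,
note that the class vanishes on the automorphism group of
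$\C[\epsilon]/(\epsilon^2)\times\C$, and so it is a multiple of $c_2$.
Restricting to the center of $GL(W)$ shows that the multiple is the degree
of the twisted cubic.

\begin{lemma}
\label{support}
Let $w$ be $2$ or $3$, and suppose that $w$ is invertible in $k$. Let
$I\subset H^*P_w$ be the annihilator of $bR_{w-1}$, which has dimension $v_w$.
Then there is a graded linear map
$\varphi\colon I\to H^*_{\Delta_w}(X^{[w]})$ whose composition
with restriction to any fiber $P_w$ is the inclusion.
\end{lemma}

\begin{proof}
The dimension follows from Corollary \ref{injective}. The space $X^{[w]}$ is
smooth, and the class of $\Delta_w$ restricts to $\pm wc_{w-1}$ on $P_w$.
We can multiply that class by any polynomial in the $c_i$. So, by Lemma
\ref{chern}, it suffices to show that $I$ is the ideal $(c_{w-1})$.
This is clear for $w=2$. For $w=3$, $I$ is the kernel of
$H^*\Hilb_3\to H^*\Hilb_2=k[c_1]/(c_1^n)$, and we have to show that
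$c_1^n$ lies in $(c_2)$.

Consider the $\C\P^1$-bundle over $\Hilb_3$ of lines $L\subset O^{[3]}/O$,
with quotient line bundle $Q$. Squaring defines a section of
$Q\otimes L^{-2}$, and the coordinate functions define $n$ sections of $Q$.
These have no common zero, since the coordinates do not lie in a proper
subalgebra. So $(3y-2c_1)y^n=0$, where $y=c_1Q$. The pushforward of $y^{i+1}$
to $\Hilb_3$ is congruent to $c_1^i$ modulo $c_2$.
Hence $3c_1^n-2c_1^n$ lies in $(c_2)$.
\end{proof}

Let $U\subset\cM_4$ be the open substack of algebras that are not local.
It is smooth. Let $i\colon T_{22}\to U$ be the closed substack of algebras
isomorphic to $\C[\epsilon]/(\epsilon^2)\times\C[\epsilon]/(\epsilon^2)$.
Let $\lambda$ be the line bundle of order 2 on $T_{22}$ associated to the
double cover that orders the two factors.

\begin{lemma}
\label{quartic}
For $m\geq 1$, the class $\theta=i_*(c_1(\lambda)^m)$ in $CH^*(U)[1/3]$
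is a polynomial in $c_1,c_2,c_3$.
\end{lemma}

\begin{proof}
Let $S$ be the subbundle of rank 2 on $\Gr(2,\Sym^2W^*)$. The cone minus its
vertex is the complement of the zero section in $\det S\otimes\det W$, and
the vertex is a local algebra. So $CH^*U$ is generated as a ring by
$c_1,c_2,c_3$ and one more class $q=c_2S$ of codimension 2.

We use two maps to $U$. Let $\alpha\colon B(\C^*)^2\to U$ be given by the
automorphisms of the algebra in $T_{22}$ that preserve both factors.
The image of $\alpha^*$ is the ring $\Z[c_1,c_2]$ of symmetric polynomials.
Let $\eta\colon \cM_3\to U$ be the \'etale map $A\mapsto A\times\C$.
Both pullbacks kill $c_3$. Let $T\subset U$ be the closed substack of algebras
with a local factor of dimension 3. Then $\eta^{-1}T\to T$ is an isomorphism,
$\eta^*[T]=3c_2$, and $\alpha^*[T]=0$.

Subtracting a polynomial in $c_1,c_2$ from $q$, we can assume that
$\alpha^*q=0$. Then $[T]$ is an integer multiple of $q$, and applying $\eta^*$
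shows that this integer divides 3. So, after inverting 3, we can write
$$\theta=f(c_1,c_2,c_3)+[T]g$$
for some polynomial $f$ and some class $g$. Since $m\geq 1$, we have
$2\theta=0$. Hence $\alpha^*\theta=0$, which says that $f(c_1,c_2,0)=0$.
Also $\eta^*\theta=0$, since the image of $\eta$ misses $T_{22}$. Therefore
$3c_2\,\eta^*g=0$ in $\Z[1/3][c_1,c_2]$, and so $\eta^*g=0$. As $T\to U$
factors through $\eta$, it follows that $[T]g=0$.
\end{proof}

\section{A Morse inequality}

This section uses only that $X$ is a connected oriented $C^{\infty}$
manifold of even dimension $d=2n$ with finitely generated homology.

Stratify $S^aX$ by the multiplicities of the points. Each stratum is the
quotient of a space of ordered configurations of distinct points by a free
action of a finite group. Call a complex of sheaves on $S^aX$ {\it admissible}
if its cohomology sheaves are constant of finite total rank after pullback
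to each of these ordered configuration spaces. For example, $R\rho_*k$
is admissible. Indeed, over each ordered configuration space, $\rho$
is a fiber bundle whose structure group, a product of groups of jets
of automorphisms of $(\C^n,0)$, is connected.

\begin{lemma}
\label{invariance}
Let $M\subset M'$ be open subsets of $X$ such that
$H_*(M,k)\to H_*(M',k)$ is an isomorphism. For any admissible complex $\cF$,
the restriction $H^*(S^aM',\cF)\to H^*(S^aM,\cF)$ is an isomorphism.
\end{lemma}

\begin{proof}
Filtering $\cF$, we reduce to the extension by zero of a local system on one
stratum, given by a representation $L$ of the finite group $\Gamma$ for that
stratum. Its cohomology on $S^aM$ is the equivariant cohomology
$H^*_{\Gamma}(M^l,\Delta;L)$, where $\Delta$ is the union of the diagonals
in $M^l$. The homology of the pair $(M^l,\Delta)$ does not change when we
replace $M$ by $M'$, by K\"unneth and Mayer-Vietoris.
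\end{proof}

The same reduction with integer coefficients shows that the cohomology,
and hence the homology, of $X^{[a]}$ is finitely generated.

A {\it disc} is an open subset of $X$ diffeomorphic to $\R^d$. In this paper,
a {\it factorization algebra} $\cA$ consists of nonnegatively graded chain
complexes $\cA_a(D)$ over $k$, for all discs $D$ and all $a\geq 0$, with
$\cA_0=k$, and unital, associative, symmetric products
$$\cA_{a_1}(D_1)\otimes\cdots\otimes\cA_{a_l}(D_l)\to\cA_{a_1+\cdots+a_l}(D)$$
for disjoint discs $D_i\subset D$. We require that these maps be
quasi-isomorphisms for $l=1$, and that the resulting local systems
$H_*\cA_a$ on $X$ be constant of finite rank.

The sets $\prod S^{a_i}D_i$, with $D_i$ disjoint discs and $a_i\geq 1$, form a
basis for the topology of $S^aX$. Let $\cF_a$ be the complex of sheaves
associated to
$$\prod S^{a_i}D_i\mapsto \Big(\bigotimes\cA_{a_i}(D_i)\Big)^*.$$
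Its stalk cohomology at $\sum a_ix_i$ is dual to $\bigotimes H_*\cA_{a_i}$,
and the maps to nearby stalks are dual to the products. So $\cF_a$ is
admissible. It satisfies {\it factorization}: on the open set of disjoint
pairs in $S^aX\times S^{a'}X$, where addition is a local homeomorphism,
$\cF_a\boxtimes\cF_{a'}$ is naturally quasi-isomorphic to the pullback
of $\cF_{a+a'}$.

The main example is the complex of singular chains $\cA_a(D)=C_*(D^{[a]},k)$,
with products given by the shuffle map and disjoint union. It is a
factorization algebra by Lemma \ref{invariance}. In this example,
$H_*\cA=R$ and $\cF_a\simeq R\rho_*k$.

Choose an oriented chart $\R^d\subset X$. For $0\leq j\leq d$, put
$C_j=0\times\R^{d-j}$ and
$$A^j_a=H^*_{S^aC_j}(S^a\R^d,\cF_a)^*,\qquad A^j=\bigoplus_a A^j_a,\qquad
A^j(t)=\sum_a (\dim A^j_a)t^a.$$
We recall some standard facts; see \cite[Theorem 5.4.5.9]{Lurie} and
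\cite[section 7.4]{Ginot}. The restriction of $\cA$ to the chart is an
augmented $E_d$-algebra, independent of the chart up to equivalence,
and $A^j$ is the homology of its $j$-fold bar construction. In particular,
$A^0=H_*\cA$. (To see the bar complex, project $S^aC_j$ to
$S^a\R\cong\R\times[0,\infty)^{a-1}$ by the $(j+1)$st coordinate. The fiber
over the origin is $S^aC_{j+1}$. The faces correspond to ordered partitions
$(a_1,\ldots,a_l)$ of $a$, and such a face contributes
$A^j_{a_1}\otimes\cdots\otimes A^j_{a_l}$.) For $j<d$, $A^j$ is an algebra,
with product defined by using two disjoint half-spaces for the last
coordinate. It is graded-commutative for $j\leq d-2$, and a Hopf algebra
for $0<j<d$. There is a bar spectral sequence
\begin{equation}
\label{bar}
\Tor^{A^j}(k,k)\Longrightarrow A^{j+1},
\end{equation}
which preserves weights and is multiplicative for $j\leq d-2$.

\begin{lemma}
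\label{morse}
For any factorization algebra, we have the coefficientwise inequality
$$\sum_a\dim H^*(S^aX,\cF_a)\,t^a\leq\prod_{j=0}^d A^j(t)^{\dim H_j(X,k)}.$$
\end{lemma}

\begin{proof}
Choose a smooth triangulation of $X$, possibly infinite. Let $Z_j$ and $B_j$
be the spaces of simplicial cycles and boundaries over $k$. We divide the
$j$-simplices into three sets. Choose a set $K_j$ whose boundaries form a
basis of $B_{j-1}$. Projection identifies $Z_j$ with the span of the other
$j$-simplices. Among those, choose a set $L_j$ that gives a basis of $Z_j/B_j$,
and let $K_j'$ be the rest. Then the boundary map, followed by projection,
is an isomorphism from the span of $K_{j+1}$ to the span of $K_j'$.

The triangulation gives a handle decomposition, with one $j$-handle for each
$j$-simplex. Attach the handles in the order
$$L_0,\quad K_0'\cup K_1,\quad L_1,\quad K_1'\cup K_2,\quad L_2,\quad\ldots,$$
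and consider the interior of the union at each stage. Attaching
$K_j'\cup K_{j+1}$ is a homology equivalence. So it does not change
the cohomology of $\cF_a$, by Lemma \ref{invariance}.

The set $L_j$ has $\dim H_j(X,k)$ elements, and we attach them one at a time.
By Lemma \ref{invariance} again, such a step amounts to passing from
$M=M'-C$ to $M'$, where the cocore $C\cong\R^{d-j}$ is a closed submanifold
of $M'$. Filter $S^aM'$ by the number of points on $C$. The locally closed
pieces are $S^rC\times S^{a-r}M$. By factorization, excision, and K\"unneth,
the cohomology of $\cF_a$ with supports in such a piece is
$(A^j_r)^*\otimes H^*(S^{a-r}M,\cF_{a-r})$. So the series for $M'$ is at most
$A^j(t)$ times the series for $M$.
\end{proof}

\begin{lemma}
\label{polynomial}
Suppose that, in weights at most $5$, $A^0$ is a polynomial algebra on
generators of even degree, with $g_w$ generators of weight $w$.
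If $k=\F_p$, suppose also that for $j$ even with $0<j<d$, every nonzero
homogeneous element of $A^j$ of even degree and weight at most $5/p$
has nonzero $p$th power. Then for $a\leq 5$, $\dim H^*(S^aX,\cF_a)$ is at most
the coefficient of $t^a$ in $\prod_w F(t^w)^{g_w}$.
\end{lemma}

\begin{proof}
All statements in this proof are meant in weights at most 5. That causes no
problem, since Tor in those weights depends only on the algebra
in those weights.

Suppose that $j\leq d-2$ is even and that $A^j$ is polynomial on even
generators, $g_w$ of them in weight $w$. Then the left side of (\ref{bar})
is an exterior algebra on $\Tor_1$, and so the spectral sequence degenerates.
The squares and anticommutators of the generators lie in filtration 1
and have even degree. Since filtration 1 is concentrated in odd degrees
in positive weight, they vanish. Thus $A^{j+1}$ is an exterior algebra
on odd generators, and $A^{j+1}(t)=\prod(1+t^w)^{g_w}$.

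Next, Tor over this exterior algebra is a divided power algebra on even
generators. So (\ref{bar}) degenerates again, $A^{j+2}$ is concentrated
in even degrees, and $A^{j+2}(t)=\prod(1-t^w)^{-g_w}$. If $j+2<d$, then
$A^{j+2}$ is a connected commutative Hopf algebra. By Borel's theorem
\cite[Theorem 7.11]{MM}, it is a tensor product of algebras $k[x]$ and,
in characteristic $p$, $k[x]/(x^{p^r})$. The hypothesis excludes
a truncation in weight at most 5. So $A^{j+2}$ is polynomial, with $g_w$
generators of weight $w$, and the induction continues.
Now apply Lemma \ref{morse}.
\end{proof}

\section{Nonvanishing of $p$th powers}

From now on, $\cA$ is the factorization algebra of chains on Hilbert schemes,
and $\cF_a=R\rho_*k$.

\begin{lemma}
\label{powers}
Let $k=\F_p$ and $0<m<n$. Every nonzero homogeneous element $x$ of $A^{2m}$
of even degree and weight at most $5/p$ has $x^p\neq 0$.
\end{lemma}

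\begin{proof}
Let $C\subset\C^n$ be the subspace $z_1=\cdots=z_m=0$, and let
$\Sigma_a\subset\Hilb_a$ be the set of subschemes whose support lies in $C$.
Then $A^{2m}_a$ is dual to $H^*_{\Sigma_a}(\Hilb_a)$. Write $\mu^*$
for the dual of the product.

The functions $z_1,\ldots,z_m$ give a section of $(O^{[a]})^{\oplus m}$ with
zero scheme $C^{[a]}\subset\Sigma_a$. Let
$\tau_a\in H^{2ma}_{\Sigma_a}(\Hilb_a)$ be its localized Euler class.
We have $\mu^*\tau_{a+a'}=\tau_a\otimes\tau_{a'}$, and $\tau_1$ spans
$H^*_C(\C^n)$. So $\langle\tau_p,x^p\rangle=\langle\tau_1,x\rangle^p\neq 0$
if $x$ has weight 1.

It remains to treat $p=2$ and $x$ of weight 2. The set $\Sigma_2$ is the union
of two closed submanifolds: $C^{[2]}$, and the set
$\Sigma'=C\times\C\P^{n-1}$ of nonreduced subschemes supported in $C$.
Their intersection $C\times\C\P^{n-m-1}$ has no odd Borel-Moore homology,
and the cohomology of each is generated by $c_1$. By Mayer-Vietoris,
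the even part of $H^*_{\Sigma_2}(\Hilb_2)$ is spanned by the classes
$c_1^i\tau_2$ and $c_1^i[\Sigma']$. One of these, say $\psi$, is nonzero
on $x$. It suffices to find a class in $H^*_{\Sigma_4}(\Hilb_4)$ that maps
to $\psi\otimes\psi$ under $\mu^*$. Since $\mu^*c_2=c_1\otimes c_1$ and
$\mu^*\tau_4=\tau_2\otimes\tau_2$, we only need to do this
for $\psi=[\Sigma']$.

Let $Y$ be the set of unions of two disjoint members of $\Sigma'$. It is a
closed submanifold of the smooth variety $\Hilb_4-\Delta_4$, and its class
pulls back to $[\Sigma']\otimes[\Sigma']$. So it suffices to extend $[Y]$
from $H^*_{\Sigma_4-\Delta_4}(\Hilb_4-\Delta_4)$ to $H^*_{\Sigma_4}(\Hilb_4)$.
This needs proof, because $\Hilb_4$ may be singular along the closure of $Y$.

Use a superscript $0$ for subschemes with center of mass zero. Then
$$\Hilb_4=\C^n\times\Hilb_4^0,\quad \Delta_4=\C^n\times P_4,\quad
\Sigma_4=C\times\Sigma_4^0,\quad Y=C\times Y^0.$$
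So it is enough to extend $[Y^0]$ to a class on $\Hilb_4^0$ with supports
in $\Sigma_4^0$. Since $P_4\subset\Sigma_4^0$, the obstruction lies in
$H^*_{P_4}(\Hilb_4^0)$. It is the boundary of the image of $[Y^0]$
in $H^*(\Hilb_4^0-P_4)$, with supports forgotten.

The map $\Hilb_4^0-P_4\to U$ is smooth, as its source is open in the bundle
of $n$-tuples of elements of trace zero. On the preimage of $T_{22}$,
the support of the subscheme is a pair $\{y,-y\}$, and $Y^0$ is the transverse
zero set of the section $(z_1(y),\ldots,z_m(y))$ of $\lambda^{\oplus m}$.
By Lemma \ref{quartic}, the class of $Y^0$ in $H^*(\Hilb_4^0-P_4,\F_2)$ is
a polynomial in the $c_i$. So it extends to $\Hilb_4^0$,
and the obstruction is zero.
\end{proof}

\section{Rational cohomology}
\label{rational}

Let $G$ be the connected linear algebraic group of 5-jets of automorphisms
of $(\C^n,0)$. A smooth projective $G$-variety with an equivariant morphism
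to $P_a$, for $a\leq 5$, determines a holomorphic fiber bundle
$q\colon Q\to X$ with a map $Q\to\Delta_a$ over $X$.

\begin{lemma}
\label{correspondence}
Let $q_i\colon Q_i\to X$ be such bundles, for degrees $a_1,\ldots,a_l$ with
sum $a$. Define $\pi\colon X^l\to S^aX$ by $\pi(x_1,\ldots,x_l)=\sum a_ix_i$.
For any field $k$, there is a morphism
$$\pi^*\cF_a\to Rq_{1*}k\boxtimes\cdots\boxtimes Rq_{l*}k$$
which, where the $x_i$ are distinct, is pullback by the map that takes
the union of subschemes.
\end{lemma}

\begin{proof}
Put $Q=\prod Q_i$. The union map from $Q$ to $X^{[a]}$ is meromorphic,
since it is a rational map in local coordinates. The closure $\Gamma$ of its
graph lies in $Q\times_{S^aX}X^{[a]}$, and $g\colon\Gamma\to Q$ is proper and
bimeromorphic. Since $Q$ is smooth, the fundamental class of $\Gamma$ defines
a trace map $Rg_*k\to k$. Pull back to $\Gamma$ and apply the trace.
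\end{proof}

The target has locally constant cohomology sheaves. So the induced map on the
stalk at any point of $X^l$ is determined by passing to nearby distinct
points. It is the dual of multiplication in $R$, followed by pullback
to the fibers of the $Q_i$.

\begin{theorem}
\label{lower}
Let $k=\Q$ and $a\leq 5$. Then $\dim H^*(X^{[a]},\Q)\geq e_a$. If equality
holds, then the Betti numbers of $X^{[a]}$ are as in Theorem \ref{main}.
\end{theorem}

\begin{proof}
We work in weights at most 5. Choose a minimal graded space of generators
$V=\bigoplus V_w$ for $R$. By Corollary \ref{injective}, the kernel of
$\Sym V\to R$ is zero in weights at most 3. Write it as $N_4$ in weight 4
and $bN_4\oplus N_5$ in weight 5, and put $N_w=0$ for $w\leq 3$.
Then $v_{w,i}$ is the dimension of $V_w$ minus that of $N_w$, in degree $2i$.

Let $\widetilde{P}_w\to P_w$ be a $G$-equivariant projective resolution,
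with associated bundle $q\colon Q\to X$. It is surjective on rational homology,
because $H_*P_w$ is spanned by algebraic cycles. So we can lift $V_w$ to
$H_*\widetilde{P}_w$. Since $\widetilde{P}_w$ is smooth and projective,
$H^*_G\widetilde{P}_w\to H^*\widetilde{P}_w$ is surjective, by Deligne's
degeneration theorem \cite{Deligne}. Hence $Rq_*\Q$ is the constant complex
$H^*\widetilde{P}_w$, which maps to $V_w^*$.

For a partition $\nu=(a_1,\ldots,a_l)$ of $a$, let $\pi_{\nu}$ be the map
in Lemma \ref{correspondence}, and let $\Gamma_{\nu}$ be the group that
permutes equal parts. The lemma, followed by averaging, gives a morphism
$$\cF_a\to\cS_a:=\bigoplus_{\nu}
\big(\pi_{\nu*}(V_{a_1}\otimes\cdots\otimes V_{a_l})^*\big)^{\Gamma_{\nu}}.$$
The cohomology of $\cS_a$ is the weight $a$ part of the free
graded-commutative algebra on $H^*X\otimes V^*$. On the stalk at $\sum m_ix_i$,
the morphism is dual to the surjection
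$\bigotimes(\Sym V)_{m_i}\to\bigotimes R_{m_i}$.

Let $\cQ_a$ be the cone. It is zero for $a\leq 3$. The cohomology sheaves of
$\cQ_4$ form the constant sheaf $N_4^*$ on the small diagonal $X$.
Those of $\cQ_5$ form an extension of the constant sheaf $N_4^*$ on
$\{4x+y\}\cong X\times X$ by the constant sheaf $N_5^*$ on the diagonal. So
$$\dim H^*\cQ_4\leq\beta\dim N_4,\qquad
\dim H^*\cQ_5\leq\beta^2\dim N_4+\beta\dim N_5.$$
By (\ref{expected}), it follows that
$\dim H^*\cF_a\geq\dim H^*\cS_a-\dim H^*\cQ_a\geq e_a$.

If equality holds, then $0\to H^*\cF_a\to H^*\cS_a\to H^*\cQ_a\to 0$ is exact.
Moreover, as graded vector spaces, $H^*\cQ_4=H^*X\otimes N_4^*$
and $H^*\cQ_5=(H^*(X^2)\otimes N_4^*)\oplus (H^*X\otimes N_5^*)$.
That gives the formula in Theorem \ref{main}.
\end{proof}

\section{The upper bound, and proof of Theorem \ref{main}}

\begin{theorem}
\label{upper}
For $k=\Q$ or $\F_p$ and $a\leq 5$, we have $\dim H^*(X^{[a]},k)\leq e_a$.
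\end{theorem}

\begin{proof}
We use induction on $a$. Put $w=3$ if $k=\F_2$, and $w=2$ otherwise.
Let $I$ and $\varphi$ be as in Lemma \ref{support}.

\medskip
{\it Step 1: a polynomial subalgebra.}
Represent $\varphi$, on a basis of $I$, by singular cocycles on $X^{[w]}$
that vanish on chains in $X^{[w]}-\Delta_w$. They define chain maps
$\cA_w(D)\to I^*$, compatible with inclusions of discs. These maps are
surjective on homology, with kernel $bR_{w-1}$. They vanish on products of
chains of positive weight from two or more disjoint discs. So we get a
factorization algebra $\cA'\subset\cA$ by setting
$$\cA'_w(D)=\ker(\cA_w(D)\to I^*),\qquad
\cA'_i(D)=\cA_i(D)\ \text{ for }i\neq w.$$
Its homology $R'\subset R$ has $R'_w=bR_{w-1}$, and $R'_i=R_i$ for $i\neq w$.
Let $\cF'_a$ be the associated complexes.

The ring $R'$ is polynomial in weights at most 5. Indeed, it has no generators
of weight $w$. So a decomposable monomial of weight at most 5 in a minimal set
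of generators is divisible by $b$, unless $w=3$ and it is a product of two
generators of weight 2. Corollary \ref{injective} then shows that there
are no relations. Counting dimensions, the numbers of generators
of weights $2,3,4,5$ are
\begin{align*}
&v_2,\quad 0,\quad v_4+v_3,\quad v_5+v_2v_3 &&\text{if }w=3,\\
&0,\quad v_3+v_2,\quad v_4+\tbinom{v_2+1}{2},\quad v_5+v_2v_3 &&\text{if }w=2.
\end{align*}
Let $e'_a$ be the result of substituting these for $v_2,\ldots,v_5$
in the definition of $e_a$.

The inclusion $\cA'\to\cA$ induces ring homomorphisms on the homology of the
bar constructions, which are isomorphisms in weights less than $w$.
For $k=\F_p$, we have $5/p<w$. So Lemma \ref{powers} shows that $\cA'$
satisfies the hypothesis of Lemma \ref{polynomial}. Thus
$\dim H^*\cF'_a\leq e'_a$.

Define $\cG_a$ by the exact triangle $\cG_a\to\cF_a\to\cF'_a$. It remains
to show that
\begin{equation}
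\label{goal}
\dim H^*\cG_a\leq e_a-e'_a.
\end{equation}
Both sides are zero for $a<w$. For $a\geq w$, put
$\kappa=\sigma-\binom{v_2+1}{2}\beta$. By (\ref{expected}),
the right side is given by the table:
\begin{equation}
\label{table}
\begin{array}{c|l|l}
a & w=3 & w=2\\ \hline
2 & & v_2\beta\\
3 & v_3\beta & v_2\beta(\beta-1)\\
4 & v_3\beta(\beta-1) & v_2\beta(s_2-\beta)+\kappa\\
5 & v_3\beta(s_2+v_2\beta-\beta-v_2)
  & v_2\beta(s_3+v_3\beta-s_2-v_3)+\beta\kappa
\end{array}
\end{equation}

\medskip
{\it Step 2: auxiliary complexes.}
Put $m=a-w$. We define a complex $\cE_m$ on $S^mX$ with a map to $\cF_m$.
If $w=3$, let $\cE_m=\cF_m$. If $w=2$ and $m\leq 2$, let $\cE_m$
be the constant sheaf $k$.

For $w=2$ and $m=3$, consider the closed embedding
$\delta\colon X\times X\to S^3X$, $(x,y)\mapsto 2x+y$. The powers of $c_1$
split the direct image of $k$ under the projective bundle $\Delta_2\to X$
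as $k\oplus I$. So Lemma \ref{correspondence}, with $Q_1=\Delta_2$ and $Q_2=X$,
gives a map $\cF_3\to\delta_*I$. In the other direction, multiply the class
of the divisor of nonreduced subschemes in $X^{[3]}$ by
$1,c_1,\ldots,c_1^{n-2}$. These classes have supports over the image
of $\delta$, and so they give a map $\delta_*I\to\cF_3$. The composite
endomorphism of $\delta_*I$ is multiplication by $-2$ on the stalks
with $x\neq y$. Since the cohomology sheaves are constant on $X\times X$,
it is an isomorphism. Therefore
$$\cF_3=\cE_3\oplus\delta_*I$$
for a complex $\cE_3$. In degree 0, the cohomology sheaf of $\cE_3$ is $k$.
The higher ones are constant sheaves on the small diagonal,
of total rank $\dim R_3-1-v_2=v_3$.

\medskip
{\it Step 3: the structure of $\cG_a$.}
Let $\pi\colon X\times S^mX\to S^aX$ be the finite map $(x,Z)\mapsto wx+Z$.
Let $j$ be the inclusion of the open subset of $X\times S^mX$ where $x$
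is not in the support of $Z$. Put
$$\cG'_a=\pi_*j_!j^*(I\boxtimes\cE_m).$$
By construction, $\cG_w$ is the constant complex $I$ on the small diagonal.
So factorization gives a map $\cG'_a\to\cF_a$. Its composition to $\cF'_a$
is zero, because $\cG_w\to\cF'_w$ is zero. Choose a lift $\cG'_a\to\cG_a$,
and let $\cK_a$ be its cone.

The stalk cohomology of $\cG_a$ at $\sum a_ix_i$ is the annihilator of
$\bigotimes R'_{a_i}$ in $\bigotimes R_{a_i}^*$. It is zero unless some $a_i$
equals $w$. If $w=3$, then at most one $a_i$ equals $w$, and the stalk is
the tensor product of $I$ with the other factors $R_{a_i}^*$. So $\cK_a=0$.
For the same reason, $\cK_a=0$ if $w=2$ and $a\leq 3$.

Let $w=2$ and $a=4$ or 5. At $2x+2y$ or $2x+2y+z$, with distinct points,
the stalk of $\cG_a$ is
$(I\otimes 1)\oplus(1\otimes I)\oplus(I\otimes I)$, and $\cG'_a$ accounts for
the first two summands. Near $2x+3y$, the cohomology sheaves of $\cG_5$ and
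$\cG'_5$ are those of
$$(\cG_2\boxtimes\cF_3)\oplus(k\boxtimes\cG_3)\quad\text{and}\quad
(\cG_2\boxtimes\cE_3)\oplus(k\boxtimes\cG_3),$$
so that the quotient is $\cG_2\boxtimes\delta_*I$. At all other points the
stalks agree. Thus the cohomology sheaves of $\cK_a$ are extended by zero from
$$\{2x+2y\ (+z): x\neq y\}\cong (S^2X-X)\times X^{a-4}.$$
There they form the local system given by $I\otimes I$, with the group $\Z/2$
switching the factors. Since 2 is invertible in $k$, we get
\begin{equation}
\label{cone}
\dim H^*\cK_a\leq
\beta^{a-4}\dim\big(H^*(X^2,X)\otimes I\otimes I\big)^{\Z/2}
=\beta^{a-4}\kappa.
\end{equation}
The last equality uses that $H^*(X^2)\to H^*X$ is surjective.

\medskip
{\it Step 4: the cohomology of $\cG'_a$.}
For $m=0$, it has dimension $v_w\beta$. For $m\geq 1$, the complement of the
image of $j$ is a copy of $X\times S^{m-1}X$, which maps to $S^mX$ by addition.
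We claim that the restriction
$$r\colon H^*X\otimes H^*(S^mX,\cE_m)\to H^*(X\times S^{m-1}X,\add^*\cE_m)$$
is surjective, and we compute the dimension of the target. For $m=1$,
the target is $H^*X$ and the claim is clear.

In general, $\add^*\tr(u)=u\otimes 1+1\otimes\tr(u)$. The classes $\tr(u)$
generate the ring $H^*S^{m-1}X$ for $m=2$. They do so also for $m=3$,
since 2 is invertible in that case. Hence the image of $r$ contains
the image of $H^*(X\times S^{m-1}X,k)$. This proves the claim for $m=2$
and $w=2$, where the target has dimension $\beta^2$.

For $m=2$ and $w=3$, the target is the cohomology of the blow-up of $X\times X$
along the diagonal, by proper base change. It has dimension $\beta^2+v_2\beta$.
It is generated as a ring by $H^*(X\times X)$ and the exceptional divisor,
which is the pullback of $-c_1$. So the claim holds.

For $m=3$, the target lies in a long exact sequence with $H^*(X\times S^2X,k)$
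and $H^*(X,\tau_{>0}\cE_3)$. By Lemma \ref{chern}, the components in $H^*\cE_3$
of polynomials in the $c_i$ span the stalks of $\tau_{>0}\cE_3$.
By Leray-Hirsch, $H^*(X,\tau_{>0}\cE_3)$ is a free $H^*X$-module of rank $v_3$,
with a basis coming from $H^*\cE_3$. So $r$ is surjective,
and its target has dimension $\beta s_2+v_3\beta$.

By the claim, $\dim H^*\cG'_a$ is $v_w$ times the difference between the
dimensions of the source and target of $r$. For $m=2$, we have
$\dim H^*\cE_2=s_2$ if $w=2$, and $\dim H^*\cE_2\leq s_2+v_2\beta$ if $w=3$,
by induction. Likewise,
$\dim H^*\cE_3\leq e_3-v_2\beta^2=s_3+v_3\beta$. Together with (\ref{cone}),
these bounds give exactly the entries of table (\ref{table}).
This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{lower} and \ref{upper}, with $k=\Q$, give the Betti numbers.
If $H^*(X,\Z)$ has no $p$-torsion, then $e_a$ is the same for $\F_p$
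as for $\Q$, and so
$$\dim H^*(X^{[a]},\F_p)\leq e_a\leq\dim H^*(X^{[a]},\Q).$$
By the universal coefficient theorem, $H^*(X^{[a]},\Z)$ has no $p$-torsion.

Conversely, let $\widetilde{X}$ be the blow-up of $X$ at $a-1$ distinct points.
Adding a moving point to these defines a map $\widetilde{X}\to X^{[a]}$.
For $u\in H^i(X,\Z)$ with $i>0$, the classes $\tr(u)$ and $u$ have the same
pullback to $\widetilde{X}$. Since $H^i(X,\Z)$ injects into
$H^i(\widetilde{X},\Z)$, it injects into $H^i(X^{[a]},\Z)$.
\end{proof}

\section{Six points, and proof of Theorem \ref{six}}

In this section, $k=\F_2$. We first find a relation in the homology of the
Hilbert scheme of a ball. Then we move it along a submanifold of $X$.

Let $B\subset\C^4$ be a ball centered at 0, and let $v\neq 0$ be a vector
with $2v\in B$. For small $\epsilon>0$, a product
$\R\P^{i_0}\times\R\P^{i_1}\times\R\P^{i_2}$ with $i_l\leq 7$ maps to $B^{[6]}$:
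take the six points $lv\pm\epsilon s_l$, for $l=0,1,2$ and unit vectors
$s_l\in\R^{i_l+1}\subset\C^4$. Put
$$Z_1=\R\P^6\times\R\P^0\times\R\P^0,\qquad
Z_2=\R\P^4\times\R\P^2\times\R\P^0.$$
For a line $\ell$ in $\C^2\subset\C^4$, let $Y_{\ell}$ be the union of the
double point at 0 in the direction $\ell$ and a fixed reduced point
very close to 0. Put
$$Z_3=(S^2\times\C\P^1\times\C\P^1)/(s,\ell,\ell')\sim(-s,\ell',\ell).$$
It maps to $B^{[6]}$ by
$(\epsilon s+Y_{\ell})\cup(-\epsilon s+Y_{\ell'})$.

\begin{lemma}
\label{relation}
We have $[Z_1]+[Z_2]+[Z_3]=0$ in $H_6(B^{[6]},\F_2)$.
\end{lemma}

\begin{proof}
We evaluate $(c_1^3,c_1c_2,c_3)$. On a product of real projective spaces as
above, the total Chern class is $\prod(1+y_l^2)$, where $y_l$ is the generator
of degree 1 for the $l$th factor. So $Z_1$, $Z_2$, and $(\R\P^2)^3$ give
$(1,0,0)$, $(1,1,0)$, and $(0,1,1)$. These span $\F_2^3$. By Lemma
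\ref{strata}, an element of $H_6(B^{[6]},\F_2)$ is therefore determined
by its three Chern numbers.

On $Z_3$, the tautological bundle is $O^{\oplus 2}\oplus\lambda^{\oplus 2}
\oplus W$. Here $\lambda$ is the nontrivial complex line bundle on $\R\P^2$,
and $W$ has fiber $\ell^*\oplus\ell'^*$. Since $c(\lambda)^2=1$, we have
$c_i=c_iW$, and so $c_3=0$. The class $c_2W$ is dual to the copy of $\R\P^2$
on which $\ell$ and $\ell'$ both equal a given line. There $W=O\oplus\lambda$,
and so $c_1c_2=1$. Finally, $\det W$ is pulled back by the map
$Z_3\to\R\P^2\times S^2(\C\P^1)$, which has degree 2. So $c_1^3=0$.
Thus $Z_3$ gives $(0,1,0)$, and the sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
If $X$ is a complex torus, let $M$ be a real subtorus of dimension $j=7$,
and let a subspace $\C^4$ of the Lie algebra act on $X$ by translations.
If $X=(\C\P^1)^n$, let $M=(\C\P^1)^4\times 0$, of dimension $j=8$,
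and let $\C^4$ act by translations on the next four factors. In both cases,
the Steenrod squares of positive degree vanish on $H^*M$. Also, $M$ is a
retract of $X$. So there is a map $f$ from $X$ to the $j$-sphere $\Sigma$
which has degree 1 on $M$. Let $\iota$ generate $H^j\Sigma$,
and put $u=f^*\iota$.

We will show that $\Sq^7\tr(u)\neq 0$ in $H^{j+7}(X^{[a]},\F_2)$.
Since $\Sq^7=\Sq^1\Sq^6$, the integral Bockstein of $\Sq^6\tr(u)$ is then
an element of order 2. The cycle we construct consists of subschemes
close to $M$. We can add $a-6$ fixed points elsewhere without changing the
pullback of $\tr(u)$. So assume that $a=6$.

Take $B$ small. The action gives a map $M\times B^{[6]}\to X^{[6]}$.
Choose $v$ not tangent to $M$, and a tubular neighborhood $N$ of $M$ such that
$N$, $N+v$, and $N+2v$ are disjoint. Let $K=S^2N-N$ be the space of unordered
pairs of distinct points. Translating by $0,v,2v$ gives a map
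$K^3\to X^{[6]}$. For small $\epsilon$, the maps on $M\times Z_1$
and $M\times Z_2$ factor through $K^3$.

By \cite[Theorem 4.2 and its proof]{Totaro2}, the image of $H^*K$ in the
cohomology of the real projectivized tangent bundle of $N$ is spanned by the
classes
$$y^i(y^r\alpha+y^{r-1}\Sq^1\alpha+\cdots+\Sq^r\alpha),
\qquad \alpha\in H^rN,\ i\geq 0,$$
where $y$ is the class of the double cover. In our case, these are classes
$y^l\alpha$ with $l\geq\deg\alpha$. Since $j>6$, it follows that the maps
$$M\times Z_1\to K^3,\qquad M\times Z_2\to K^3,\qquad M\times\R\P^2\to K$$
induce zero on cohomology in the top degree of the source.
So $M\times Z_i$ bounds a chain $\gamma_i$ in $K^3$, for $i=1,2$.

Let $\widetilde{K}\to K$ be the $(\C\P^1)^2$-bundle of unordered pairs
$\{(x,\ell),(x',\ell')\}$. Its pullback to $M\times\R\P^2$ is $M\times Z_3$.
Hence $M\times Z_3$ bounds a chain $\gamma_3$ in $\widetilde{K}$. If the schemes
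$Y_{\ell}$ are small enough, the formula $(x+Y_{\ell})\cup(x'+Y_{\ell'})$ maps
the compact support of $\gamma_3$ to $X^{[6]}$. Finally, Lemma \ref{relation}
gives a chain $\gamma$ in $B^{[6]}$ with boundary $Z_1+Z_2+Z_3$. Then
$$\zeta=M\times\gamma+\gamma_1+\gamma_2+\gamma_3$$
is a cycle of dimension $j+7$ in $X^{[6]}$. We evaluate $\Sq^7\tr(u)$ on it.

For dimension reasons, $\Sq^7\tr(\iota)$ has a unique lift
$\omega_m\in H^{j+7}(S^m\Sigma,\Sigma)$, where $\Sigma$ is the small diagonal.
By uniqueness, the pullback of $\omega_6$ to $((S^2\Sigma)^3,\Sigma)$ is the sum
of the three pullbacks of $\omega_2$. We may replace the diagonals by small
regular neighborhoods. We choose $B$ at the outset so small that all
configurations in any $x+B$, $x\in M$, map into those neighborhoods.
Then $M\times\gamma$ contributes zero, and each $\gamma_i$ is a relative cycle.

By Nakaoka, $\Sq^i\tr(\iota)$ is nonzero in $H^*(S^2\Sigma)$ for
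$2\leq i\leq j$ \cite{Nakaoka}. So $\omega_2$ is a nonzero element of
$H^{j+7}(S^2\Sigma,\Sigma)=H^{j+7}_{\Z/2}(\Sigma\times\Sigma,\Sigma)$.
The equivariant cohomology of $\Sigma\times\Sigma$ has a basis consisting of
the classes $y^i$, the transfer of $\iota\otimes 1$, and $y^i$ times the
equivariant square of $\iota$. These restrict to $y^i$, $0$, and $y^{i+j}\iota$
on the diagonal. Since $j>6$, the long exact sequence shows that the relative
group has just one nonzero element, the coboundary of $y^6\iota$.
So that element is $\omega_2$.

It follows that $\gamma_i$ contributes
$\langle u(y_0^6+y_1^6+y_2^6),M\times Z_i\rangle$ for $i=1,2$. This is 1
for $i=1$ and 0 for $i=2$. For $\gamma_3$, shrinking the schemes $Y_{\ell}$
deforms the map to $S^6\Sigma$ into three times the map to $S^2\Sigma$.
So $\gamma_3$ contributes $3\langle uy^6,M\times Z_3\rangle$, which is zero
because $y$ is pulled back from $\R\P^2$. Altogether,
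$\langle\Sq^7\tr(u),\zeta\rangle=1$.
\end{proof}

\end{document}
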